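\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=24mm]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal G_{\mathrm{ex}}}
\newcommand{\cS}{\mathcal S}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}

\title{\textbf{Cobordism classes and periods of volume-preserving flat bundles}}
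\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed connected oriented $n$-manifold ($n\ge3$) with a volume form $v$.
For $k\le n/3-1$, a smooth $M$-bundle over a $k$-manifold is rationally cobordant to a flat bundle with
$v$-preserving holonomy if and only if it is rationally cobordant to a bundle containing a trivial disc subbundle.
For every $1\le k<n$, the integral periods of McDuff's $k$-th canonical class are exactly the classes in
$H_k(M;\R)$ that lift to the frame bundle. Together with Hurder's measure classes, the canonical classes
split off the integral homology of a product of real Eilenberg--Mac Lane spaces in degrees at most $n-2$.
For nonpositively curved $M$ with centerless fundamental group, we find the kernel of the transfer from
$H^k(M;\R)$ to the cohomology of the discrete group $\Diff_{v,0}(M)$ for all $k<n$.
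\end{abstract}

\setcounter{section}{-1}
\section{Introduction}\label{sec:intro}

A smooth fiber bundle need not be flat, and a flat bundle need not carry an invariant volume form.
The conjecture of Haefliger and Thurston predicts that the first obstruction disappears after a cobordism
when the dimension of the base is at most that of the fiber \cite{Thurston}, \cite[Conjecture~1.2]{NarimanFlat}.
The second obstruction persists, because an invariant volume form gives a class on the total space that
annihilates the vertical Pontryagin classes. Which bundles, then, are cobordant to flat bundles with
volume-preserving holonomy? Which periods can the transverse volume class have? We answer both questions
for every closed oriented fiber, in a range of degrees that grows linearly with its dimension.
Both answers are expressed in terms of the frame bundle.

Fix a closed connected oriented smooth manifold $M$ of dimension $n\ge3$ and a positive volume form $v$
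of total volume $\Vol$. We consider the groups
\[
 \cH\subset\cG\subset\cD\coloneqq\Diff_v(M).
\]
Here $\cG$ is the identity component, and $\cH$ consists of the endpoints of isotopies of zero flux.
A superscript $\delta$ indicates the discrete topology. Let $\Diff(M,D^n)$ be the group of diffeomorphisms
that fix an embedded disc pointwise. Its classifying space classifies $M$-bundles with a trivialized disc
subbundle, or equivalently with a section along which the vertical tangent bundle is framed.
There are forgetful maps
\[
 \eta:B\cD^\delta\longrightarrow B\Diff^+(M),\qquad \iota:B\Diff(M,D^n)\longrightarrow B\Diff^+(M).
\]

\begin{theorem}[The cobordism criterion for volume-preserving flatness]\label{thm:bundles}
In $H_k(B\Diff^+(M);\Q)$ we have $\im\eta_*\subseteq\im\iota_*$ for all $k<n$, and
\[
 \im\eta_*=\im\iota_*\qquad(k\le n/3-1).
\]
\end{theorem}

Thus a rational characteristic class of degree at most $n/3-1$ vanishes on all volume-preserving flat
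$M$-bundles exactly when it vanishes on all bundles with a framed section. Rational oriented bordism is
naturally a sum of shifted copies of rational homology, so the two images also agree in rational bordism.

Without a volume form, Thurston's theorem shows that every bundle over a surface is cobordant to a flat one.
Nariman proved the rational statement over three-dimensional bases for the identity component when
$n\not\equiv1\bmod4$ \cite{NarimanFlat}, and he treated bundles arising from free group actions
\cite{NarimanSphere}. With a volume form, Maruyama showed that the Pontryagin classes of flat sphere bundles
vanish \cite[Theorem~1.5]{Maruyama}. In its range, Theorem~\ref{thm:bundles} finds every obstruction of this
kind, for every fiber.

We turn to periods. For a topological group $H$, let $\bar BH$ be the homotopy fiber of $BH^\delta\to BH$.
The product $\bar B\cG\times M$ carries the transverse volume class $\Theta$. Define the
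\emph{asymptotic cycle homomorphism} by
\begin{equation}\label{intro:A}
 A_k:H_k(\bar B\cG;\Z)\longrightarrow H_k(M;\R),\qquad
 \langle\alpha,A_k(z)\rangle=\langle\pr_M^*\alpha\smile\Theta,\ z\times[M]\rangle .
\end{equation}
Up to sign and Poincar\'e duality, $A_k$ is evaluation of McDuff's canonical class $c_k(M)$ \cite{McDuffCan},
and $A_1$ is the flux. The top class $c_n(M)$ was studied for spheres by McDuff and for parallelizable and
odd-dimensional stably parallelizable manifolds by Moskowitz \cite{Moskowitz}. Nosaka \cite{Nosaka} studied
its integral periods and their additive lifts for aspherical manifolds with vanishing rational Pontryagin
classes. That paper is our starting point. We determine the periods in all lower degrees, with no assumption on
$M$. Call a real homology class of $M$ \emph{framed} if it comes from the oriented frame bundle $\Fr(TM)$.

\begin{theorem}[Integral periods of the canonical classes]\label{thm:periods}
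For $1\le k<n$, the image of $A_k$ is the real vector space of framed classes in $H_k(M;\R)$.
For $k\le n-2$, integral lifts can be chosen additively on this space.
For $k\ge2$, both statements also hold on $\bar B\cH$.
\end{theorem}

A framed class is annihilated by the Pontryagin ideal. The converse fails, since Massey products give further
obstructions (Example~\ref{ex:massey}).

We deduce Theorem~\ref{thm:periods} from a stronger statement. Let $U_M\to M$ be the principal
$\mathrm{SU}(n)$-bundle of $TM\otimes\C$, and put $V_k\coloneqq H_k(U_M;\R)$. Hurder's measure classes
\cite{Hurder} lift $A_k$ to a homomorphism $\Per_k:H_k(\bar B\cG;\Z)\to V_k$, which we define in
Section~\ref{sec:classes}.

\begin{theorem}[A real summand of the local homology]\label{thm:split}
For $1\le k<n$, the homomorphism $\Per_k$ is surjective, and for $k\le n-2$ it has an additive section.
For $k\ge2$, the same holds on $\bar B\cH$. Moreover, the map
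\[
 \bar B\cG\longrightarrow\prod_{k=1}^{n-2}K(V_k,k)
\]
defined by the homomorphisms $\Per_k$ is split surjective on integral homology in degrees at most $n-2$.
Here each $V_k$ is a discrete group.
\end{theorem}

In particular, the free graded commutative algebra on $\bigoplus_{k\ge1}H^k(U_M;\R)$ injects into
$H^*(\bar B\cG;\R)$ in these degrees. The associated discontinuous invariants in the sense of Morita
\cite{Morita} are independent there as well.

These results fall short of a computation of the homology, since we do not determine the kernels of the maps
above. We also add nothing to Nosaka's results on the arithmetic of periods in degree $n$. The bound $n/3-1$
comes from one explicit construction and is probably not optimal. For odd $n$, the Haefliger--Thurston
conjecture would extend the equality in Theorem~\ref{thm:bundles} to all $k<n$ (Section~\ref{subsec:proof}).

Section~\ref{sec:classes} defines $\Per_k$ and proves the necessary conditions.
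Section~\ref{sec:periods} realizes periods by inserting spherical classes along framed submanifolds.
Section~\ref{sec:sections} constructs rational volume-preserving Haefliger structures on arbitrary vector
bundles over complexes of dimension at most $4n/3-1$ and proves Theorem~\ref{thm:bundles}.
Section~\ref{sec:examples} treats aspherical manifolds and gives examples.

\medskip
\noindent\textbf{Notation and standing assumptions.} The manifold $M$ and the form $v$ are as above.
We do not assume that $M$ is aspherical unless we say so. The Borel construction is written $X\hq H$.
A star denotes the real dual of a vector space. The \'etale groupoid of germs of all smooth diffeomorphisms
of $\R^q$ is $\Gamma_q$.

\section{The measure classes and the period homomorphism}\label{sec:classes}

We recall the comparison with a space of sections and arrange Hurder's classes as a chain map on a Koszul
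complex. Comparing this complex with the frame bundle gives the necessary conditions in
Theorems~\ref{thm:bundles} and~\ref{thm:periods}.

\subsection{The section space}

Let $E_n$ classify Haefliger structures of codimension $n$ with volume-preserving transition germs, and let
$u\in H^n(E_n;\R)$ be the transverse volume class. Taking the normal bundle gives a fibration
$F_n\to E_n\to B\SL_n(\R)\simeq B\SO(n)$. By \cite{McDuffI} and \cite[p.~382]{Hurder},
\begin{equation}\label{eq:conn}
 F_n\text{ is $(n-1)$-connected},\qquad \langle u,-\rangle:\pi_nF_n\xrightarrow{\ \cong\ }\R .
\end{equation}
For $c>0$, conjugation by the homothety of ratio $c^{1/n}$ gives a self-map $h_c$ of $F_n$.
It multiplies the transverse volume form by $c$ and does not change derivatives \cite[\S2.1]{Nosaka}.

By \eqref{eq:conn}, sections of the $F_n$-bundle associated with $TM$ are classified up to homotopy by the
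value of $u$ on $[M]$. Let $\cS_M$ be the component on which this value is $\Vol$, based at the section $s_0$
given by $v$. McDuff's theorem \cite[Theorem~1]{McDuffIII} provides maps
\begin{equation}\label{eq:mcduff}
 \bar B\cG\longrightarrow\cS_M,\qquad \bar B\cH\longrightarrow\widetilde{\cS}_M
\end{equation}
that induce isomorphisms on integral homology. Here $\widetilde{\cS}_M$ is the universal cover, and $u$
pulls back to $\Theta$. The equivariant version \cite[\S2.2]{NarimanSymp}, \cite[\S2]{NarimanSphere}
provides a homology isomorphism
\begin{equation}\label{eq:equivariant}
 B\cD^\delta\longrightarrow\cS_M\hq\cD
\end{equation}
over $B\cD$. Moser's theorem gives $B\cD\simeq B\Diff^+(M)$.

\subsection{A Koszul complex}

Let $\xi$ be an $\SL_n(\R)$-vector bundle over a manifold $X$, with a metric connection $\nabla$.
Write $c_i(\nabla)$ for the $i$-th real Chern form, that is, the $i$-th coefficient of the characteristic
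polynomial of the normalized curvature. The form $c_{2j}(\nabla)$ represents $p_j(\xi)$, and
$c_i(\nabla)=0$ for odd $i$. Put
\[
 \Lambda\coloneqq\Lambda_\R(y_2,\ldots,y_n),\qquad K(\xi)\coloneqq\Omega^*(X)\otimes\Lambda,\qquad
 \deg y_i=2i-1,\quad dy_i=c_i(\nabla).
\]
By Chevalley's theorem, $K(TM)$ computes $H^*(U_M;\R)$. Separating the generators of even and odd index gives
\begin{equation}\label{eq:tensor}
 K(\xi)=K^{\mathrm{ev}}(\xi)\otimes\Lambda_{\mathrm{odd}},\qquad
 \Lambda_{\mathrm{odd}}\coloneqq\Lambda_\R(y_3,y_5,\ldots),
\end{equation}
and the second factor has zero differential. Two choices of $\nabla$ are joined by a choice over
$X\times[0,1]$. This identifies the two cohomologies compatibly with \eqref{eq:tensor}.

Now let $\sigma$ be a volume-preserving Haefliger structure on $X$ with normal bundle $\xi$. We represent such
structures and their homotopies by smooth local maps $f_a$ to $\R^n$. The forms
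$df_a^1\wedge\cdots\wedge df_a^n$ glue to a closed form $\theta$ that represents $u$. Patching the local
trivial connections by a partition of unity gives a Bott connection $\nabla^b$. Let $g_i$ be the
Chern--Simons form with $dg_i=c_i(\nabla)-c_i(\nabla^b)$. The following construction is due to Hurder
\cite{Hurder}.

\begin{lemma}\label{lem:tau}
The formula $\tau_\sigma(\alpha\,y_{i_1}\cdots y_{i_r})\coloneqq
\alpha\wedge g_{i_1}\wedge\cdots\wedge g_{i_r}\wedge\theta$ defines a chain map $K(\xi)\to\Omega^{*+n}(X)$.
On cohomology it is natural under pullback and depends only on the homotopy class of $\sigma$ as a lift
of $\xi$.
\end{lemma}
\begin{proof}
In the chart $f_a$, the entries of the connection form of $\nabla^b$ lie in the differential ideal generated
by $df_a^1,\ldots,df_a^n$. So do the entries of its curvature. Hence $c_i(\nabla^b)\wedge\theta=0$, which
proves the first assertion. Naturality is clear. Apply it on $X\times[0,1]$ to obtain independence of the
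choices and homotopy invariance.
\end{proof}

A map from a closed oriented $k$-manifold $N$ to $\cS_M$ gives a structure $\sigma$ on $N\times M$ with normal
bundle $\pr_M^*TM$. The functional
\[
 \beta\longmapsto\int_{N\times M}\tau_\sigma(\pr_M^*\beta)\qquad(\beta\in H^k(K(TM)))
\]
is an element of $V_k$ and is a bordism invariant. It vanishes when the map factors through a projection
$N=N'\times N''\to N'$ with $\dim N''>0$. It therefore factors through
$\Omega^{\SO}_*(\cS_M)\otimes_{\Omega^{\SO}_*}\Q=H_*(\cS_M;\Q)$. With \eqref{eq:mcduff}, this defines $\Per_k$.
Its composite with $V_k\to H_k(M;\R)$ is $A_k$.

Applying the same construction to framed structures on closed $(n+b)$-manifolds gives homomorphisms
\[
 \Per:H_{n+b}(F_n;\Z)\longrightarrow(\Lambda^b)^*,\qquad \Per\circ(h_c)_*=c\,\Per .
\]
Here $\Lambda^b$ is the part of $\Lambda$ of degree $b$.

\subsection{The necessary conditions}

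\begin{lemma}\label{lem:frames}
The Chern--Simons forms of $\nabla$ define a map $K^{\mathrm{ev}}(\xi)\to\Omega^*(\Fr(\xi))$ that is injective
on cohomology in degrees less than $n$. Consequently, for $k<n$, the maps from $H^k(X;\R)$ to $H^k(K(\xi))$
and to $H^k(\Fr(\xi);\R)$ have the same kernel.
\end{lemma}
\begin{proof}
The cohomology of $\Fr(\xi)$ is computed by the Koszul complex on the polynomial generators of
$H^*(B\SO(n);\R)$. For odd $n$, this complex is $K^{\mathrm{ev}}(\xi)$. For even $n$, the generator $y_n$ of
degree $2n-1$ is replaced by a generator of degree $n-1$ whose differential is the Euler form. In degrees at
most $n$, the complex $K^{\mathrm{ev}}(\xi)$ is then a subcomplex, and the quotient vanishes below degree
$n-1$. This gives injectivity. The last assertion follows from \eqref{eq:tensor}.
\end{proof}

\begin{proposition}[Flat bundles have framed cycles]\label{prop:necessary}
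For $k<n$, the image of $V_k\to H_k(M;\R)$ is the space of framed classes, and
$\im\eta_*\subseteq\im\iota_*$ in rational homology of degree $k$.
\end{proposition}
\begin{proof}
The first assertion is dual to Lemma~\ref{lem:frames}. For the second, Thom's theorem \cite{Thom} allows us to
consider only a volume-preserving flat bundle $\pi:X\to N$ over a closed connected oriented $k$-manifold.
Its horizontal foliation $\sigma$ has normal bundle $T_vX$, the vertical tangent bundle. If $\mu$ is an
orientation form of $N$ of integral one, then $\int_X\tau_\sigma(\pi^*\mu)=\Vol$. Thus $\pi^*\mu$ is not exact
in $K(T_vX)$. By Lemma~\ref{lem:frames}, it is not exact on $\Fr(T_vX)$ either. Hence $[N]$ lifts to
$H_k(\Fr(T_vX);\Q)$. The pullback of $\pi$ to $\Fr(T_vX)$ has a tautological framed section, so the class of
the bundle lies in $\im\iota_*$.
\end{proof}

\section{Realization of periods}\label{sec:periods}

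We first realize the periods on $F_n$ by additive families of spheres. A Pontryagin--Thom construction then
places these spheres along framed cycles of $M$.

\subsection{Spherical classes in the framed classifying space}

Surjectivity of the evaluation of measure classes on $H_*(F_n;\Z)$ goes back to Hurder \cite[\S5]{Hurder}.
We need additive spherical lifts and give a proof that provides them.

\begin{lemma}\label{lem:local}
For $0\le b\le n-1$, the homomorphism $\Per:\pi_{n+b}F_n\to(\Lambda^b)^*$ is surjective.
For $b\le n-2$, it has an additive section.
\end{lemma}
\begin{proof}
Let $Y_0$ and $Y$ be the homotopy fibers over $B\SL_n(\R)$ of the classifying spaces of the discrete groups
$\SL_n(\Q)$ and $\SL_n(\Q)\ltimes\Q^n$. The affine action on $\R^n$ gives a map $Y\to F_n$.
Borel and Yang \cite{BorelYang} proved that restriction from the continuous cohomology of $\SL_n(\R)$ to
$H^*(\SL_n(\Q);\R)$ is an isomorphism. Comparison of the spectral sequences of the associated
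$\SO(n)$-bundles then shows that the Chern--Simons classes of the flat connection give an isomorphism
$\Lambda=H^*(\mathfrak{sl}_n(\R))\cong H^*(Y_0;\R)$.

The fibration $B\Q^n\to Y\to Y_0$ has a section, and $H_*(Y,Y_0;\Z)$ is a $\Q$-vector space.
Multiplication of $\Q^n$ by $2$ acts on the $q$-th row of the Serre spectral sequence by $2^q$, so the sequence
degenerates. Its top row gives a homomorphism
\[
 H_b(Y_0;\Q)=H_b\bigl(Y_0;\textstyle\bigwedge^n\Q^n\bigr)\longrightarrow H_{n+b}(Y;\Z)
 \longrightarrow H_{n+b}(F_n;\Z).
\]
For an affine structure we may take $\nabla^b$ to be flat. Then $\tau_\sigma(y)$ represents $y\smile u$ for
$y\in\Lambda$, and $u$ restricts to the determinant on the fiber $B\Q^n$. The period of the image of
$z\in H_b(Y_0;\Q)$ is therefore, up to a fixed sign, the functional $y\mapsto\langle y,z\rangle$.
These functionals form a $\Q$-structure on $(\Lambda^b)^*$. Compose with the maps $(h_c)_*$, where $c$ runs
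through a $\Q$-basis of $\R$ consisting of positive numbers, and take the sum. We obtain an additive section
$\zeta:(\Lambda^b)^*\to H_{n+b}(F_n;\Z)$.

The stable stems in positive degrees are finite. By Freudenthal's theorem and the Atiyah--Hirzebruch spectral
sequence, there is an integer $m>0$ that annihilates the cokernel of the Hurewicz map of $F_n$ in degree $n+b$,
and also its kernel if $b\le n-2$. Thus $\zeta(\lambda/m)=m\,\zeta(\lambda/m^2)$ has a preimage $s$ in
$\pi_{n+b}F_n$, and $ms$ has period $\lambda$. For $b\le n-2$, the element $ms$ does not depend on the choice
of $s$, so it is additive in $\lambda$. This last step follows \cite[Proposition~4.3]{Nosaka}.
\end{proof}

\subsection{Insertion along a framed cycle}

Let $P$ be a closed stably framed manifold of dimension $a\le n-1$, and let $f:P\to\Fr(TM)$ be a map.
Take $b\ge0$ with $k\coloneqq a+b\ge1$. Since $2a<n+k$, there is an embedding $P\to\R^k\times M$ whose second
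component is homotopic to the projection of $f$. The bundle $\pr_M^*TM$ is framed along $P$ by $f$.
The normal bundle of $P$ is stably trivial and has rank $n+b>a$, so it is trivial. Choose a tubular neighborhood
$P\times D^{n+b}$.

On this neighborhood, the framing turns the section $\pr_M^*s_0$ into a map to $F_n$. This map is
nullhomotopic by \eqref{eq:conn}. After a homotopy with compact support, we may assume that it is constant at
the basepoint. Given $s:(D^{n+b},\partial)\to(F_n,*)$, replace the constant map by $s\circ\pr_{D^{n+b}}$.
This defines a map
\[
 I_f:\pi_{n+b}F_n\longrightarrow\pi_k\cS_M .
\]

\begin{lemma}[Periods of an inserted sphere]\label{lem:insertion}
If $a\le n-2$, then $I_f$ is a homomorphism. For any $a\le n-1$, suppose that $\Per(s)$ vanishes on every
monomial containing a generator of even index. Then, for $\kappa\in H^*(K^{\mathrm{ev}}(TM))$ and
$y\in\Lambda_{\mathrm{odd}}$ of total degree $k$,
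\begin{equation}\label{eq:insertion}
 \Per_k(I_f(s))(\kappa\,y)=\pm\langle\kappa,f_*[P]\rangle\,\Per(s)(y).
\end{equation}
The sign is independent of $s$, $\kappa$ and $y$. The right-hand side is zero unless $\deg\kappa=a$.
\end{lemma}
\begin{proof}
The class $I_f(s+s')$ is obtained by inserting $s$ and $s'$ along two parallel copies of $P$.
Translate the second copy in the $\R^k$ direction until a hyperplane separates the two. Since $(a+1)+a<n+k$,
a small perturbation of this isotopy misses the first copy. We carry the framings along the isotopy.
The chosen nullhomotopies of the reference section at its two ends extend along it, because the obstructions
lie in $H^j(P\times I^2,\partial;\pi_{j-1}F_n)$ with $j\le a+2\le n$. Hence $I_f(s+s')=I_f(s)+I_f(s')$.

To compute the period, use a metric connection on $\pr_M^*TM$ for which the framing is parallel over
$P\times D^{n+b}$. There a cocycle representing $\kappa$ has the form $\sum_J\kappa_Jy_J$, with closed forms
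$\kappa_J$ and monomials $y_J$ in the generators of even index. The term $\kappa_\emptyset$ represents the
pullback of $\kappa$ by the framing.

The constant family has period zero, and it agrees with the new family outside the neighborhood. Inside, its
form $\theta$ vanishes. The forms $\theta$ and $g_i$ of the new family can be taken to be pulled back from
$D^{n+b}$. The period is therefore
$\sum_J\pm\int_P\kappa_J\cdot\Per(s)(y_Jy)$. By the hypothesis on $s$, only $J=\emptyset$ contributes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Fix $1\le k<n$. By \eqref{eq:tensor},
\[
 V_k=\bigoplus_{a+b=k}H^a(K^{\mathrm{ev}}(TM))^*\otimes(\Lambda_{\mathrm{odd}}^b)^* .
\]
Stably framed manifolds span the rational homology of $\Fr(TM)$. By Lemma~\ref{lem:frames}, we can therefore
choose maps $f:P\to\Fr(TM)$ whose classes form a real basis of $H^a(K^{\mathrm{ev}}(TM))^*$ for each $a\le k$.
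Extend each functional on $\Lambda^b_{\mathrm{odd}}$ by zero on the other monomials of $\Lambda^b$.
Lemmas~\ref{lem:local} and~\ref{lem:insertion} show that $\Per_k$ maps $\pi_k\cS_M$ onto $V_k$, and that it has
an additive section $\sigma_k:V_k\to\pi_k\cS_M$ if $k\le n-2$. In the latter range the group $\pi_k\cS_M$ is
abelian also for $k=1$, by the next paragraph. For $k\ge2$, spheres lift to $\widetilde{\cS}_M$.
Together with \eqref{eq:mcduff}, this proves the assertions about $\Per_k$.

The bundle defining $\cS_M$ is pointed by $s_0$. Apply $\Omega^\infty\Sigma^\infty$ to its fibers.
The sections of the resulting bundle form the infinite loop space of a spectrum $\mathbf S$.
The map $F_n\to\Omega^\infty\Sigma^\infty F_n$ is $(2n-1)$-connected, so $\cS_M\to\Omega^\infty_0\mathbf S$ is
$(n-1)$-connected.

For $k\le n-2$, the homomorphism $\sigma_k$ is induced by a map to $\mathbf S$ from the Moore spectrum of $V_k$
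in degree $k$. This is an Eilenberg--Mac Lane spectrum, since $V_k$ is a $\Q$-vector space. Adding these maps
gives a map $K\to\Omega^\infty_0\mathbf S$, where $K\coloneqq\prod_{k=1}^{n-2}K(V_k,k)$.
Its restriction to the $(n-1)$-skeleton of $K$ lifts to $\cS_M$. The composite of this lift with the period map
$\cS_M\to K$ is an isomorphism on $\pi_k$ for $k\le n-2$, and $\pi_{n-1}K=0$. It is therefore an isomorphism on
integral homology in degrees at most $n-2$. This gives the splitting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periods}]
Combine Theorem~\ref{thm:split} with Proposition~\ref{prop:necessary}. For the additive lifts, choose a linear
section of the map from $V_k$ to the space of framed classes.
\end{proof}

\section{Rational Haefliger structures and the cobordism criterion}\label{sec:sections}

For a bundle that is not a product, there is no reference section to modify. We must first find some
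volume-preserving Haefliger structure on the vertical tangent bundle. The connectivity \eqref{eq:conn} gives
one only in dimensions up to $n$. The purpose of this section is to prove the following.

\begin{theorem}[Rational sections in a linear range]\label{thm:section}
Let $\xi$ be an oriented vector bundle of rank $n$ over a finite complex of dimension at most $4n/3-1$.
Then the fiberwise rationalization of the associated $F_n$-bundle has a section.
\end{theorem}

We reduce the theorem to a splitting of cochains as modules. Two explicit spaces then provide the splitting,
one for the Pontryagin ring and one for the multiples of the Euler class.

\subsection{A criterion for lifting}

Put $R\coloneqq H^*(B\SO(n);\R)$, and let $e\in R$ be the Euler class, which is zero for odd $n$.
Let $W$ be a connected space over $B\SO(n)$ with finite rational Betti numbers. Since $R$ is polynomial, a choice
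of cocycles makes the real polynomial de Rham algebra $A(W)$ a differential graded $R$-module. Up to
quasi-isomorphism, this module does not depend on the choice. For a proper homogeneous ideal $I\subset R$, we
say that $W$ \emph{splits modulo $I$} if there is a morphism $A(W)\to R/I$ in the derived category of
$R$-modules that sends $1$ to $1$.

Fix $0\le k<n$ and put
\[
 I_1\coloneqq(e)+R^{>n+k},\qquad
 I_2\coloneqq(e^2)+(\text{Pontryagin monomials of degree}>k).
\]

\begin{proposition}\label{prop:criterion}
Suppose that some space $W_1\to E_n$ splits modulo $I_1$. If $n$ is even, suppose also that some space
$W_2\to E_n$ splits modulo $I_2$. Then the conclusion of Theorem~\ref{thm:section} holds for finite complexes
of dimension at most $n+k$.
\end{proposition}
\begin{proof}
Put $E=(E_n)_\Q$ and $B=B\SO(n)_\Q$. We first factor the maps $W_a\to E$ through a simply connected rational
space $E'$ of finite type for which $E'\to B$ is $n$-connected. Take the wedge of the $W_a$, kill its rational
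first homology by finitely many $2$-cells, and localize with respect to rational homology. The result is simply
connected. The map to $E$ extends, because $E$ is simply connected and rational. Now attach finitely many
rational cells of dimension at most $n$ to make the map to $B$ $n$-connected. The map to $E$ extends again by
\eqref{eq:conn}.

The real relative minimal model of $E'\to B$ is an algebra $\mathcal M=R\otimes\Lambda(V)$, free over $R$ on a
graded space $V$ concentrated in degrees at least $n$ \cite[\S\S14--15]{FHT}. It is semifree as an $R$-module.
The splittings are therefore represented by chain maps of $R$-modules $\phi_a:\mathcal M\to R/I_a$ with
$\phi_a(1)=1$.

Suppose $n$ is even. The ring $R/(I_1+I_2)$ vanishes above degree $k$, and $\mathcal M=R$ in degrees less
than $n$. Hence $\phi_1$ and $\phi_2$ agree modulo $I_1+I_2$, and they define a map to $R/(I_1\cap I_2)$.
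A monomial of degree at most $n+k$ in $I_1$ is the product of $e$ and a Pontryagin monomial of degree at
most $k$, so it does not lie in $I_2$. Thus $I_1\cap I_2\subseteq R^{>n+k}$. For either parity of $n$, we now
have an $R$-linear chain map
\[
 \phi:\mathcal M\longrightarrow R/R^{>n+k},\qquad\phi(1)=1.
\]
A product of two elements of the ideal generated by $V$ has degree at least $2n>n+k$, and so does the product
of their images. Therefore $\phi$ is multiplicative. The model is defined over $\Q$. Composing with a
$\Q$-linear projection $\R\to\Q$ that fixes $1$, we may assume that $\phi$ is rational.

Let $X$ be a finite simplicial complex of dimension at most $n+k$ over $B$. Its polynomial forms vanish above
degree $n+k$, so its characteristic map factors through $R/R^{>n+k}$. Composition with $\phi$ gives a map of
algebras from the model of $E'$ to the forms on $X$, extending the characteristic map. By Sullivan's
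correspondence \cite[\S17]{FHT}, this is a lift $X\to E'$. Its composite with $E'\to E$ is the required section.
\end{proof}

\subsection{The Pontryagin ring}\label{subsec:pontryagin}

For a finite set $A$, use coordinates $(w,x)$ on $\C\times\R^A$. Let $G_A$ be the group generated by the maps
\[
 x_a\mapsto x_a+1,\qquad w\mapsto e^{2\pi ix_a}w,\qquad x_a\mapsto-x_a\qquad(a\in A),\qquad w\mapsto\bar w,
\]
each of which fixes the other coordinates. The first two families generate a normal subgroup $\Z^{2A}$ of finite
index. In the polar coordinates $w=e^{\rho+2\pi i\vartheta}$, consider the group $H_A$ of maps
\begin{equation}\label{eq:HA}
 (\rho,\vartheta,x)\longmapsto
 \Bigl(\rho,\ \pm2^d\vartheta+m_0+\sum_am_ax_a,\ (\pm x_a+l_a)_{a}\Bigr),
 \qquad d,l_a\in\Z,\quad m_0,m_a\in\Z[\tfrac12].
\end{equation}
The lifts of the elements of $G_A$ form the subgroup $\widetilde G_A$ in which $d=0$ and all coefficients are
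integers. Identify $\{\rho=0\}$ with $\R\times\R^A$ and put
\[
 D_A\coloneqq(D^2\times\R^A)\hq G_A,\qquad S_A\coloneqq(\R\times\R^A)\hq\widetilde G_A,\qquad
 C_A\coloneqq(\R\times\R^A)\hq H_A .
\]
The polar coordinate map gives an equivalence from $S_A$ to the circle bundle bounding $D_A$.

Taking germs maps each of these three spaces to $B\Gamma_{2+|A|}$. The germs of the polar coordinate map give a
homotopy between the two resulting maps on $S_A$. Thus the double mapping cylinder of $D_A\leftarrow S_A\to C_A$
maps to $B\Gamma_{2+|A|}$. Base it at the origin of $C_A$, and attach a $2$-cell along the loop given by
$\vartheta\mapsto2\vartheta$. Call the result $Z_A$.

The orientation-preserving Haefliger space of codimension one is simply connected \cite{Haefliger}.
We extend the map over the $2$-cell by one fixed nullhomotopy whose germs move only $\vartheta$.
The construction is functorial for injections of finite sets, with unused coordinates set equal to zero.
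We pass to singular complexes, so that the spaces $Z_{A'}$ for $A'\subset A$ are subcomplexes of $Z_A$ and
$Z_{A'}\cap Z_{A''}=Z_{A'\cap A''}$.

\begin{lemma}\label{lem:block}
The group $\widetilde H_*(Z_A;\Q)$ has a basis consisting of one class $b_{A'}$ of degree $2|A'|+2$ for each
subset $A'\subseteq A$ of odd cardinality. These bases are preserved by injections of finite sets.
The normal bundle on $Z_A$ is the sum of a plane bundle and real line bundles. If $|A|=2i-1$, then
$\langle p_1^i,b_A\rangle\ne0$.
\end{lemma}
\begin{proof}
The coefficients $m_0,m_a$ in \eqref{eq:HA} form an abelian normal subgroup of $H_A$. The quotient is the
product of $\Z$, of $\Z/2$ and of infinite dihedral groups. Its central element $\vartheta\mapsto2\vartheta$
acts by $2^q$ on the $q$-th rational homology of the normal subgroup. Hence $H_A$ has the rational homology of
the circle generated by this element. The union of $C_A$ and the $2$-cell is therefore rationally acyclic, and
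\[
 \widetilde H^*(Z_A;\Q)\cong H^*(D_A,S_A;\Q).
\]

On the finite cover given by $\Z^{2A}$, the pair $(D_A,S_A)$ is the disc and circle bundle of a complex line
bundle over the torus $T^{2A}$. Let $\alpha_a$ and $\beta_a$ be the degree-one classes dual to the translation
and the twist with index $a$. The Chern class of the line bundle is $\pm\sum_a\alpha_a\beta_a$. Let $U$ be its
Thom class. The reflection of $x_a$ negates $\alpha_a$ and $\beta_a$. Complex conjugation negates $U$ and every
$\beta_a$. The invariant classes are thus spanned by the products $U\prod_{a\in A'}\alpha_a\beta_a$ with $|A'|$
odd. We take the $b_{A'}$ to be the dual basis.

The directions tangent to the first factor form a plane subbundle of the normal bundle, and the quotient is a
sum of real line bundles. Outside $D_A$, the plane bundle has the nowhere vanishing section $\partial_\rho$,
which is radial on $S_A$. Its Pontryagin class is therefore $U^2$. Finally,
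$U^{2i}=\pm U(\sum_a\alpha_a\beta_a)^{2i-1}$ takes the value $\pm(2i-1)!$ on $b_A$.
\end{proof}

\begin{proposition}\label{prop:pontryagin}
If $k\le n/3-1$, there is a space $W_1\to E_n$ that splits modulo $I_1$.
\end{proposition}
\begin{proof}
A \emph{block} consists of an ordered pair of distinct elements of $\{1,\ldots,n-1\}$ and a subset $A$ of the
remaining elements. For a family of pairwise disjoint blocks with subsets $A_1,\ldots,A_\ell$, the product
$\prod_jZ_{A_j}$ maps to $B\Gamma_{n-1}$. Each factor acts on the coordinates of its block, with the ordered
pair playing the role of $w$. Enlarging a subset gives an inclusion of products. So does adding a block, whose
factor is placed at its basepoint. Let $W$ be the union of all the products under these inclusions.
The maps to $B\Gamma_{n-1}$ agree on intersections. They are equivariant for the symmetric group
$\mathfrak S_{n-1}$, which acts on $\Gamma_{n-1}$ by conjugation with linear maps. We obtain a map
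\[
 W_1\coloneqq W\hq\mathfrak S_{n-1}\longrightarrow B\Gamma_{n-1}.
\]

Every cell of $W$ belongs to a unique smallest family. Filter $W$ by the number of coordinates that this family
uses. The successive quotients are wedges of smash products of the spaces
$Z_A/(*\cup\bigcup_{A'\subsetneq A}Z_{A'})$. By Lemma~\ref{lem:block}, the reduced rational homology of such a
space is $\Q b_A$ if $|A|$ is odd, and zero otherwise. All these classes have even degree. Hence $H_*(W;\Q)$ has
a basis consisting of the products $b_{A_1}\times\cdots\times b_{A_\ell}$ over the families in which every
$|A_j|=2i_j-1$ is odd. The symmetric group permutes this basis. It follows that $H_{4m}(W_1;\Q)$ has one basis
element for each partition $m=i_1+\cdots+i_\ell$ satisfying
\[
 \sum_j(2i_j+1)=2m+\ell\le n-1,
\]
and that the rational homology vanishes in the other degrees.

Under Whitney sum, $H_*(B\mathrm O;\Q)$ is a polynomial ring on classes $\gamma_i$ coming from
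$H_{4i}(B\mathrm O(2);\Q)$. By Lemma~\ref{lem:block}, the normal bundle sends the basis element above to a
nonzero multiple of $\gamma_{i_1}\cdots\gamma_{i_\ell}$. Every partition of $m$ occurs if $3m\le n-1$.
Thus $W_1\to B\mathrm O$ is a rational homology isomorphism in degrees at most
$4\lfloor(n-1)/3\rfloor+3$. This number is at least $4n/3-1\ge n+k$.

Finally, the Maharam extension sends a germ $g$ of $\R^{n-1}$ to the germ of
\[
 (x,t)\longmapsto\bigl(g(x),\ t/\det Dg(x)\bigr)
\]
at $t=0$. This defines a map $B\Gamma_{n-1}\to E_n$ that replaces the normal bundle $\nu$ by
$\nu\oplus\det\nu$. The rational Pontryagin classes are unchanged, and the rational Euler class is zero.
Represent $e$ by the zero form. Divide $A(W_1)$ by its part of degree greater than $n+k$ and by a complement of
the cocycles in degree $n+k$. The quotient is an $R$-module that receives a quasi-isomorphism from $R/I_1$.
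This gives the splitting.
\end{proof}

\subsection{The Euler class}

Let $n$ be even. We now use translations of a plane that is itself twisted by a flat bundle with nonzero Euler
number. An arithmetic surface group makes this possible over a compact base.

Let $\mathcal O$ be the standard order in the rational quaternion division algebra with generators
$\mathbf i^2=2$ and $\mathbf j^2=3$. Identify $\mathcal O\otimes\R$ with $M_2(\R)$ so that
$\mathbf i=\operatorname{diag}(\sqrt2,-\sqrt2)$. Let $\Pi\subset\SL_2(\R)$ be a torsion-free subgroup of finite
index in the units of norm one. Then $\Sigma\coloneqq\Pi\backslash\mathbb H^2$ is a closed surface, and the
standard flat plane bundle over it has Euler number $\pm\chi(\Sigma)/2\ne0$.

Write $y',y''$ for the columns of $y\in M_2(\R)$, and put
\[
 \phi_y(x)\coloneqq\sqrt2\,\det(2x+y',\,y'')\qquad(x\in\R^2).
\]
For $y,z\in\mathcal O$ we have
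\[
 \phi_{y+z}(x)-\phi_y(x+z')-\phi_z(x)
 =\sqrt2\,\bigl(\det(y',z'')-\det(z',y'')\bigr)=\operatorname{tr}(y\,\mathbf i\,\bar z)\in\Z .
\]
Hence $\Pi\ltimes\mathcal O$ acts on $\R^2\times S^2$ as follows. The group $\Pi$ acts linearly on the plane.
An element $y\in\mathcal O$ sends $x$ to $x+y'$ and rotates the sphere about a fixed axis through the angle
$2\pi\phi_y(x)$. This action preserves volume.

Let $T\coloneqq(\Pi\ltimes\mathcal O)\backslash(\mathbb H^2\times M_2(\R))$, which is a bundle of four-tori over
$\Sigma$. Denote the coordinate on $M_2(\R)$ by $Y$. The factors $e^{2\pi i\phi_y(Y')}$ define a line bundle
on $T$ with connection form $2\sqrt2\det(dY',Y'')$. Its Chern form $\omega$ is a nonzero constant
$\SL_2(\R)$-invariant two-form on $M_2(\R)$.

\begin{proposition}\label{prop:euler}
If $n$ is even and $k\le n/3-1$, there is a space $W_2\to E_n$ that splits modulo $I_2$.
\end{proposition}
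\begin{proof}
Put $r=\lfloor k/4\rfloor$ and $j=n/2-r$. Then $j\ge1$ and $2j\ge k$. Let $T_r$ be the union of $r$ copies of
$T$ along the zero section, with $T_0=\Sigma$. The group $\pi_1T_r$ acts on $\R^2\times(S^2)^r$, where the
$i$-th copy of $\mathcal O$ rotates the $i$-th sphere. Let the $l$-th factor of $(\pi_1T_r)^j$ act in this way on
the $l$-th plane of $(\R^2)^j$ and on the common factor $(S^2)^r$. The actions of different factors commute.
Let $W_2$ be the total space of the resulting flat bundle over $(T_r)^j$. Its fiber has dimension $n$, so $W_2$
maps to $E_n$.

A real model of $T_r$ is the algebra of forms that are constant along the tori,
\[
 \mathcal B=\Omega^*\Bigl(\Sigma;\ \R\oplus\bigoplus_{i=1}^r\textstyle\bigwedge^{>0}M_2(\R)^*\Bigr).
\]
It contains the copies $\omega_1,\ldots,\omega_r$ of $\omega$ and an Euler form $\epsilon\in\Omega^2(\Sigma)$ of
the flat plane bundle. We use a subscript $l$ for the $l$-th tensor factor of $\mathcal B^{\otimes j}$ and put
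$x_i=\sum_l\omega_{l,i}$. The space $W_2$ is equivalent to a fiber product of the $2$-sphere bundles associated
with line bundles of Chern classes $x_i$. It therefore has the model
\[
 \mathcal A=\mathcal B^{\otimes j}[e_1,\ldots,e_r]/(e_i^2-x_i^2),\qquad
 1+p_1+p_2+\cdots=\prod_i(1+x_i^2),\qquad e=\epsilon_1\cdots\epsilon_j\,e_1\cdots e_r .
\]

We construct an $R$-linear chain map $\mathcal A\to R/I_2$ in three steps. Let $\mathcal B_0$ be the algebra
with zero differential generated by $\epsilon$ and the $\omega_i$, with the relations $\epsilon^2=0$ and
$\omega_i\omega_{i'}=0$ for all $i,i'$. Project the coefficients of $\mathcal B$ onto
$\R\oplus\bigoplus_i\R\omega_i$, preserving degrees and the action of $\SL_2(\R)$. Then send a function $f$ on
$\Sigma$ to $\int f\epsilon/\int\epsilon$, a one-form to zero, and a two-form $\alpha$ to
$\epsilon\int\alpha/\int\epsilon$. This gives a chain map $\mathcal B\to\mathcal B_0$ that commutes with
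multiplication by $\epsilon$ and by each $\omega_i$. It induces an $R$-linear map from $\mathcal A$ to
$\mathcal A_0\coloneqq\mathcal B_0^{\otimes j}[e_1,\ldots,e_r]/(e_i^2-x_i^2)$.

Next, let $\mathcal C\subset\mathcal A_0$ be the subalgebra generated by the $\omega_{l,i}$. Then $\mathcal A_0$
is a free $\mathcal C$-module on the square-free monomials in the $\epsilon_l$ and $e_i$. Retain only the
coefficients of $1$ and of $e$. The product of $e$ with any monomial other than $1$ has neither coefficient,
because $j\ge1$. We thus obtain an $R$-linear map $\mathcal A_0\to\mathcal C[e]/(e^2)$.

Finally, average $\mathcal C$ over the permutations of the index $l$ and the signed permutations of the
index $i$. These automorphisms fix the Pontryagin classes. The invariants of the first group form the polynomial
ring in the $x_i$ truncated above degree $2j$. The invariants of both form $\R[p_1,\ldots,p_r]$ truncated above
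degree $2j$. Since $2j\ge k$ and $4(r+1)>k$, a further truncation gives the required map to $R/I_2$.
\end{proof}

\subsection{Proof of the cobordism criterion}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:section}]
Take $k=\lfloor n/3\rfloor-1$ in Propositions~\ref{prop:criterion}, \ref{prop:pontryagin} and~\ref{prop:euler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundles}]
One inclusion is Proposition~\ref{prop:necessary}. For the other, let $k\le n/3-1$. By Thom's theorem, it
suffices to consider an $M$-bundle $X\to N$ over a closed connected oriented $k$-manifold that contains a
subbundle $N\times D^n$. Reduce its structure group to $\cD$. Theorem~\ref{thm:section} gives a section over $X$
of the fiberwise rationalized $F_n$-bundle associated with $T_vX$.

The class $u$ of this section takes some value $V$ on the fiber. On $N\times D^n$, the vertical tangent bundle is
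framed, and the section is a map to $(F_n)_\Q$. This map is nullhomotopic because $k<n$. Make it constant and
insert along $N$ a sphere of volume $\Vol-V$, using \eqref{eq:conn}. The new section takes the value $\Vol$ on
each fiber.

Let $\cS'_M$ be the component of volume $\Vol$ in the space of sections over $M$ of the fiberwise rationalized
bundle. We have constructed a lift of $N\to B\cD$ to $\cS'_M\hq\cD$. By M{\o}ller's theorem
\cite[Theorems~4.1, 5.3]{Moller}, the equivariant map $\cS_M\to\cS'_M$ is a rationalization. It therefore
induces a rational homology isomorphism of Borel constructions. Thus the class of $N$ lifts to
$H_k(\cS_M\hq\cD;\Q)$, and by \eqref{eq:equivariant} it lies in $\im\eta_*$.
\end{proof}

For odd $n$, the bound on $k$ was used only in Proposition~\ref{prop:pontryagin}. The Haefliger--Thurston
conjecture in codimension $n-1$ would give a lift to $B\Gamma_{n-1}$ of the $(2n-1)$-skeleton of
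$B\mathrm O(n-1)$. This skeleton could then serve as $W_1$ for every $k<n$.

\section{Aspherical manifolds and examples}\label{sec:examples}

We first return to the manifolds considered by Nosaka and compute the kernel of the transfer in ordinary
cohomology. We then give examples for both criteria.

Suppose that $M$ is aspherical with centerless fundamental group. The universal flat bundle
$\pi:\mathcal M_{\cG}\to B\cG^\delta$ then has a canonical fiber homotopy trivialization $(\pi,r)$, and $r$
becomes homotopic to $\pr_M$ over $\bar B\cG$ \cite[\S1.1]{Nosaka}. Define
\[
 t:H^k(M;\R)\longrightarrow H^k(B\cG^\delta;\R),\qquad t(\alpha)\coloneqq\pi_!(r^*\alpha\smile\Theta).
\]
This is the ordinary counterpart of the averaging constructions of Reznikov \cite{Reznikov} and
Brandenbursky--Marcinkowski \cite{BM}.

\begin{corollary}[The kernel of the transfer]\label{cor:transfer}
Let $M$ be aspherical with centerless fundamental group, and let $1\le k<n$. Then
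\[
 \ker t\subseteq\ker\bigl(H^k(M;\R)\to H^k(\Fr(TM);\R)\bigr).
\]
Equality holds if $M$ has a metric of nonpositive sectional curvature.
\end{corollary}
\begin{proof}
The pullback of $t(\alpha)$ to $\bar B\cG$ is $\langle\alpha,A_k(-)\rangle$, so the inclusion follows from
Theorem~\ref{thm:periods}. For the converse, pull the universal bundle back to a flat bundle $X\to N$ over a
closed oriented $k$-manifold, and take $r:X\to M$ to be smooth. Under the curvature assumption,
$p_i(T_vX)=r^*p_i(TM)$ rationally. This follows from \cite[Theorem~B]{BFJ}, as in
\cite[Proposition~3.10]{Nosaka}, and it is automatic for $n=3$ because $T_vX$ is then stably trivial after
rationalization in the relevant degree; in fact $H^k(M;\R)\to H^k(\Fr(TM);\R)$ is injective for $n=3$, so there is
nothing to prove in that case. Hence $r^*$ extends to a map of differential algebras $K(TM)\to K(T_vX)$.

If $\alpha$ vanishes on $\Fr(TM)$, then it is exact in $K(TM)$ by Lemma~\ref{lem:frames}. So $r^*\alpha$ is exact
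in $K(T_vX)$, and Lemma~\ref{lem:tau} gives $r^*\alpha\smile\Theta=0$. Thom's theorem now shows that
$t(\alpha)=0$.
\end{proof}

\begin{example}
A closed real hyperbolic manifold has vanishing rational Pontryagin classes, so $t$ is injective for
$1\le k<n$. Let $M$ instead be a closed complex hyperbolic manifold of complex dimension at least two, with
K\"ahler class $\omega$. By proportionality, $p_i$ is a multiple of $\omega^{2i}$, and $p_1\ne0$. After a change
of generators, only $y_2$ has nonzero differential in $K(TM)$. In degrees less than $n$, the kernel of $t$ is
therefore exactly $\omega^2\smile H^*(M;\R)$. The same calculation for $\C P^m$ with $m\ge2$ shows that $A_2$ is
surjective and that $A_k=0$ for $2<k<2m$.
\end{example}

\begin{example}[An obstruction from a Massey product]\label{ex:massey}
There is a closed simply connected manifold $M$ with $H_{13}(M;\R)\cong\R$ such that the Pontryagin ideal
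vanishes in degree $13$, but $A_{13}=0$.
\end{example}
\begin{proof}
Attach a $13$-cell to $S^4\vee S^2\vee S^8$ along the Whitehead product $[\iota_4,[\iota_2,\iota_8]]$, and call
the result $Z$. The Massey product of the generators in degrees $4,2,8$ is a nonzero element of $H^{13}(Z;\R)$,
with no indeterminacy \cite{UeharaMassey}. Choose a stable bundle on the wedge with $p_1\ne0$ and $p_2\ne0$.
It extends over $Z$ because $B\SO$ is an $H$-space. Let $M$ be the boundary of a thickening of $Z$ of dimension
at least $30$ with this stable tangent bundle. Then $M$ and $Z$ have the same cohomology through degree $14$.
The groups $H^1$, $H^5$ and $H^9$ vanish, so the Pontryagin ideal is zero in degree $13$.

Let $a$ be a closed form representing the generator in degree two, and write $p_1,p_2$ for the Pontryagin forms.
Choose $\beta,\gamma$ with $d\beta=a\,p_1$ and $d\gamma=a\,p_2$. In $K(TM)$ we have
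\[
 d(a\,y_2y_4-\beta\,y_4+\gamma\,y_2)=\beta\,p_2-\gamma\,p_1 .
\]
The right-hand side represents the Massey product, so it generates $H^{13}(M;\R)$. Thus no nonzero class of
degree $13$ is framed.
\end{proof}

\begin{example}
Let $M=\#^g(S^m\times S^m)$ with $m\ge3$. Consider the tautological classes $\kappa_c$, where $c$ runs through
the monomials of degree greater than $2m$ in $e$ and the $p_i$ with $m/4<i<m$. Galatius and Randal-Williams
showed that they freely generate $H^*(B\Diff(M,D^{2m});\Q)$ in a range of degrees that tends to infinity with $g$
\cite{GRW}. These classes are defined on $B\Diff^+(M)$. By Theorem~\ref{thm:bundles}, for large $g$ they satisfy
no polynomial relation of degree at most $2m/3-1$ on volume-preserving flat $M$-bundles.
\end{example}

\end{document}
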